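\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{teor}{\sc Theorem}
\newtheorem{lema}{\sc Lemma}[section]
\newtheorem{prop}[lema]{\sc Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\PH}{\mathcal{PH}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\lto}{\rightsquigarrow}

\begin{document}

\title[Integrability without periodic points]{Integrability and non-integrability of the center bundle in the absence of periodic points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a partially hyperbolic diffeomorphism with one-dimensional center and no periodic points, on a closed manifold of any dimension. We prove that its center bundle is uniquely integrable on an open and dense set, and everywhere if $f$ is chain recurrent. If every point is nonwandering, the center is moreover topologically neutral.

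We also show that recurrence cannot be dispensed with. In every dimension at least five there is a smooth diffeomorphism of this kind that is not dynamically coherent.
\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a closed connected manifold. A diffeomorphism $f$ of $M$ is \emph{partially hyperbolic} if there is a $Df$-invariant splitting $TM=E^s\oplus E^c\oplus E^u$ into nonzero bundles with the following property. For a suitable metric, $Df$ contracts $E^s$, expands $E^u$, and at each point stretches $E^c$ strictly more than $E^s$ and strictly less than $E^u$. We write $\PH^r_1(M)$ for the set of such $C^r$ diffeomorphisms with $\dim E^c=1$.

The line field $E^c$ is in general only continuous, so its integral curves may branch. It is \emph{uniquely integrable} on an open set if they do not branch there. Unique integrability on $M$ implies \emph{dynamical coherence}, that is, the existence of invariant foliations tangent to $E^{cs}=E^s\oplus E^c$ and $E^{cu}=E^c\oplus E^u$ (see \cite{BW}). Coherence can fail even in dimension three \cite{HHU2,BGHP}.

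F.~Rodriguez Hertz, M.~Rodriguez Hertz and Ures found that branching is related to periodic points. They proved that $E^c$ is uniquely integrable if $\Per(f)=\emptyset$, $\Omega(f)=M$ and $\dim M=3$ \cite[Theorem 1]{HHU1}. They obtained the same conclusion in any dimension when $\Per(f)=\emptyset$ and $E^s$, $E^u$ are jointly integrable. Feng and Ures \cite{FU} recently extended the latter result to all non-accessible $f$ without periodic points. These results leave open the accessible case in dimension greater than three, even for transitive $f$. They also raise the question of whether the absence of periodic points is enough by itself.

Our first theorem needs no assumption on dimension or accessibility.

\begin{teor}\label{main}
Let $f\in\PH^1_1(M)$ have no periodic points. Then $E^c$ is uniquely integrable on an open, dense, invariant subset of $M$. If $f$ is chain recurrent, in particular if $\Omega(f)=M$, then $E^c$ is uniquely integrable on $M$.
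\end{teor}

Under the recurrence hypothesis of \cite{HHU1} more is true.

\begin{teor}\label{neutral}
Let $f\in\PH^1_1(M)$ satisfy $\Per(f)=\emptyset$ and $\Omega(f)=M$. Then $f$ is transitive and its center is topologically neutral: for each $\eps>0$ there is $\delta>0$ such that all forward and backward iterates of a center arc of length less than $\delta$ have length less than $\eps$.
\end{teor}

Bonatti and Zhang \cite[Theorems A and C]{BZ} described transitive diffeomorphisms with topologically neutral center, so their conclusions hold for every $f$ as in Theorem \ref{neutral}. Thus $f$ preserves a continuous metric along the center leaves. If $\dim M=3$ then, up to finite lifts and iterates, $f$ is topologically conjugate to a skew product of circle rotations over a linear Anosov map of $\T^2$, or to the time-one map of a transitive topological Anosov flow. Chain recurrence would not suffice in Theorem \ref{neutral}, as the product of an Anosov map and a Denjoy map shows.

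The last theorem answers the general question negatively.

\begin{teor}\label{example}
For all $d_s,d_u\ge2$ there are a closed manifold $M$ and $f\in\PH^\infty_1(M)$, with $\dim E^s=d_s$ and $\dim E^u=d_u$, such that $f$ has no periodic points and there is no foliation tangent to $E^c$ or to $E^{cs}$. In particular, $f$ is not dynamically coherent.
\end{teor}

One case remains undecided. If $f$ is not chain recurrent and a strong bundle is one-dimensional, as happens in dimensions three and four, we obtain unique integrability only on an open and dense set.

The proof in \cite{HHU1} finds a dense orbit in the open region between two branching curves. In higher dimension there is no such region. We keep from \cite{HHU1} the fact that branching forces center arcs to grow, and we study this growth near minimal sets saturated by unstable leaves. Such sets were studied for generic diffeomorphisms in \cite{CPS}, and limits of iterated center arcs are used in \cite{BZ}. The example combines an attractor of B\'eguin, Bonatti and Yu \cite{BBY}, a Dehn twist in the spirit of \cite{BPP}, and a saddle-node over an aperiodic set.

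\section{Preliminaries}

In Sections 2--4 we assume that $E^c$ is spanned by a continuous unit vector field $e^c$ whose direction is preserved by $Df$, and we allow $M$ to be disconnected. This is achieved by lifting $f$ to the unit sphere bundle of $E^c$. Absence of periodic points, chain recurrence and density of recurrent points all pass to this double cover. The conclusions of Theorems \ref{main} and \ref{neutral} descend from it.

Fix $\lambda<1$ bounding the norms of $Df|_{E^s}$ and $Df^{-1}|_{E^u}$. For $\sigma=s,u$, let $W^\sigma(x)$ be the strong leaf through $x$ and $W^\sigma_\eps(x)$ the $\eps$-ball in it. For a set $X$, the sets $W^\sigma(X)$ and $W^\sigma_\eps(X)$ are the corresponding unions. We call $X$ \emph{$\sigma$-saturated} if $W^\sigma(X)=X$.

A \emph{center arc} $\gamma$ is an integral curve of $e^c$ defined on a nondegenerate compact interval. Its length is $|\gamma|$ and its interior is $\gamma^\circ$. Center arcs exist through every point, extend indefinitely, and form a compact family when their length is fixed. After reparametrization, $f$ maps center arcs to center arcs.

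For a short center arc $\gamma$, the set $W^\sigma_{loc}(\gamma^\circ)$ is a $C^1$ manifold tangent to $E^c\oplus E^\sigma$ (see \cite{BBI} and \cite[Section 2]{HHU1}). It contains center arcs through each of its points, and they cross its $\sigma$-leaves transversally, always in the same direction. Together with the continuity and transversality of the bundles, this gives the following facts. They also hold with $s$ and $u$ exchanged.

\begin{itemize}
\item[(F1)] There is $\delta_0>0$ such that, if $|\gamma|\le\delta_0$ and $z\in W^u_{\delta_0}(\gamma(t))$, then some local unstable holonomy maps $\gamma$ onto a center arc $\gamma'$ and $\gamma(t)$ to $z$. We call $\gamma'$ a \emph{$u$-slide} of $\gamma$. If $z\in W^u_{|\gamma|}(\gamma(t))$, then $|\gamma'|\ge|\gamma|/2$.
\item[(F2)] For every $\eps>0$, the set $W^s_\eps(W^u_\eps(\gamma^\circ))$ is a neighborhood of $\gamma^\circ$. If $W^s(\gamma^\circ)$ meets a given unstable leaf, the same is true for all center arcs close to $\gamma$.
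\item[(F3)] For each $\delta>0$ there is $\eps>0$ with the following property. Let $\gamma'$ be a center arc from $p$ to $p'$ with $|\gamma'|\le\eps$, and let $z\in W^s_\eps(p)$, $z'\in W^s_\eps(p')$. Then $W^u(z')$ meets $W^s(\gamma^\circ)$ for every center arc $\gamma$ of length $\delta$ starting at $z$. Likewise, $W^u(z)$ meets $W^s(\gamma^\circ)$ for every center arc $\gamma$ of length $\delta$ ending at $z'$.
\end{itemize}

To see (F3), take an $s$-slide of $\gamma'$ ending at $z'$. Project it along unstable leaves to the local stable manifold of an extension of $\gamma$. The projection is the transverse intersection of manifolds tangent to $E^{cu}$ and $E^{cs}$, so it is a very short center arc. It starts on $W^s_{loc}(z)$ and therefore ends on $W^s_{loc}(\gamma^\circ)$. The second assertion follows by reversing $e^c$.

The next lemma is \cite[Remark 3.7]{HHU1}.

\begin{lema}\label{growth}
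There is $\delta_1>0$ with the following property. Let $\alpha,\beta$ be center arcs with $\alpha(0)=\beta(0)=x$ that do not coincide on any interval $[0,t]$. Then, after possibly replacing $f$ by $f^{-1}$,
$$\liminf_{n\to+\infty}|f^n\alpha[0,t]|\ge\delta_1\qquad\text{for every }t>0.$$
\end{lema}

\begin{proof}
Project $\beta$ along stable leaves to $W^u_{loc}(\alpha)$. If the resulting center arc agrees with $\alpha$ near $x$, then $\beta\subset W^s_{loc}(\alpha)$ near $x$, and we replace $f$ by $f^{-1}$. Otherwise we replace $\beta$ by its projection. So we may assume $\beta\subset W^u_{loc}(\alpha)$.

For arbitrarily small $t$, the arc $\alpha[0,t]$ is joined to an initial piece of $\beta$ by a continuous family of unstable legs, the first trivial and the last nontrivial. Fix a small $r>0$, and then $\delta_1\ll r$. Suppose $|f^n\alpha[0,t]|\le\delta_1$. As long as the iterated legs are shorter than $r$, the two iterated arcs are almost parallel in a chart, so these legs are shorter than $r/2$. By continuity the last leg is shorter than $r$. This is impossible for large $n$.
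\end{proof}

We use charts centered at a point $y$ and identified with $E^s_y\oplus E^c_y\oplus E^u_y$. For $z$ near $y$ and small $a\in E^s_y$, let $\sigma^s(z,a)$ be the point of $W^s_{loc}(z)$ whose $E^s_y$-coordinate exceeds that of $z$ by $a$. Define $\sigma^u(z,b)$ similarly. These maps are continuous. As $z\to y$ and $a,b\to0$,
$$\sigma^s(z,a)=z+a+o(|a|),\qquad \sigma^u(z,b)=z+b+o(|b|),$$
uniformly in $y$.

The following lemma adapts the proof of \cite[Theorem 2]{HHU1}. Compare also the periodic center curves of \cite{GS}.

\begin{lema}\label{return}
For each $\eps>0$ there are $\kappa>0$ and $k_0$ with the following property. If $k\ge k_0$ and $d(y,f^ky)<\kappa$, then there are points
$$z\in W^u_\eps(y)\ \text{ with }\ f^kz\in W^u_\eps(f^ky),\qquad p\in W^s_\eps(z),$$
such that $p$ and $f^kp$ coincide or are the endpoints of a center arc of length at most $\eps$.
\end{lema}

\begin{proof}
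Work in the chart at $y$. For $(a,b)$ in the ball of radius $\rho\ll\eps$ of $E^s_y\oplus E^u_y$, put
$$z(b)=f^{-k}\sigma^u(f^ky,b),\qquad p(a,b)=\sigma^s(z(b),a).$$
The distances from $z(b)$ to $y$ and from $f^kp(a,b)$ to $\sigma^u(f^ky,b)$ are $O(\lambda^k\rho)$. So, for $\kappa\ll\rho$ and $k$ large, we have $p(a,b)=a+o(\rho)$ and $f^kp(a,b)=b+o(\rho)$.

Let $X$ be a smooth vector field close to $e^c$, and let $\pi$ be the projection to $E^s_y\oplus E^u_y$ along its orbits. Then
$$\pi(f^kp(a,b))-\pi(p(a,b))=b-a+o(\rho),$$
uniformly over all such $X$. By degree theory this map has a zero. At that zero, $p$ and $f^kp$ lie on an orbit segment of $X$ of length $O(\rho)$. Let $X$ tend to $e^c$ and apply the Arzel\`a--Ascoli theorem.
\end{proof}

\section{Absence of periodic points}

In this section and the next, $\Per(f)=\emptyset$.

For a point $p$ and a center arc $\gamma$, write $p\lto\gamma$ if there are integers $n_j\to+\infty$ and continuous paths $I_j$, converging uniformly to the constant path $p$, such that $f^{n_j}\circ I_j$ converges uniformly to $\gamma$. The paths $I_j$ need not be tangent to $E^c$. Put
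$$T(p)=\bigcup_{p\lto\gamma}\gamma^\circ .$$

\begin{lema}\label{formal}
\begin{itemize}
\item[(a)] The relation $\lto$ is closed. If $p\lto\gamma$, then $p\lto\gamma'$ for every subarc, iterate or $u$-slide $\gamma'$ of $\gamma$.
\item[(b)] For each $\gamma$, the set $\{p:p\lto\gamma\}$ is compact, invariant and $s$-saturated.
\item[(c)] The set $T(p)$ is invariant and $u$-saturated, and $W^s(T(p))$ is open.
\end{itemize}
\end{lema}

\begin{proof}
Closedness follows from a diagonal argument. The assertions on subarcs and iterates follow by restricting the paths and shifting the times.

Let $\gamma'$ be a $u$-slide of $\gamma$. In a foliation box, extend the holonomy $\gamma\to\gamma'$ to a continuous map $h$, defined near $\gamma$, that moves each point within its local unstable leaf. The paths $f^{-n_j}hf^{n_j}I_j$ still tend to $p$, and they show that $p\lto\gamma'$.

If $p'\in W^s(p)$, there is a continuous map $h$ defined near $p$, with $h(p)=p'$, that moves each point a bounded distance within its stable leaf. The paths $h\circ I_j$ show that $p'\lto\gamma$. This proves (a) and (b). Item (c) follows from (a), (F1) and (F2).
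\end{proof}

\begin{lema}\label{closing}
No point $p$ belongs to $T(p)$.
\end{lema}

\begin{proof}
Otherwise $p\lto\gamma$ for some $\gamma:[-\rho,\rho]\to M$ with $\gamma(0)=p$, and we may take $\rho$ as small as we wish. Work in the chart at $p$. For $(a,t,b)$ in the ball of radius $\rho$ of $E^s_p\times\R\times E^u_p$, put
$$q_j=\sigma^u\bigl(f^{n_j}\sigma^s(I_j(t),a),\,b\bigr),\qquad p_j=f^{-n_j}(q_j).$$
As $j\to\infty$, we have $p_j\to\sigma^s(p,a)$ and $q_j\to\sigma^u(\gamma(t),b)$ uniformly. The limit of $q_j-p_j$ is thus $-a+t\,e^c(p)+b+o(\rho)$. For small $\rho$ and large $j$, degree theory gives a parameter at which $q_j=p_j$. This is a fixed point of $f^{n_j}$, a contradiction.
\end{proof}

Both lemmas also apply to $f^{-1}$, with $s$ and $u$ exchanged.

\section{Minimal saturated sets}

Call a set \emph{$u$-minimal} if it is minimal among the nonempty compact invariant $u$-saturated sets. The forward iterates of an unstable disc $W^u_r(z)$ accumulate on every point of $\overline{W^u(\omega(z))}$. This set is compact, invariant and $u$-saturated. Consequently:
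\begin{equation}\label{acc}
\text{the iterates of any unstable disc accumulate on a $u$-minimal set.}
\end{equation}
For a $u$-minimal set $\Lambda$, the iterates of any unstable disc in $\Lambda$ accumulate on all of $\Lambda$. By Baire's theorem, $\omega(q)=\Lambda$ for a residual set of $q\in\Lambda$.

Fix a $u$-minimal set $\Lambda$. Call a center arc \emph{essential} if its interior meets $W^s(\Lambda)$. This property is preserved by iteration and by $s$-slides, and it is open by (F2). Let $C^+_\delta$ be the set of points of $\Lambda$ at which some inessential arc of length $\delta$ starts. Let $C^-_\delta$ be the set of points of $\Lambda$ at which such an arc ends. Both sets are closed.

\begin{lema}\label{notboth}
For $\delta,\eps>0$ there are $\kappa>0$ and $k_0$ with the following property. If $y\in\Lambda$, $k\ge k_0$ and $d(y,f^ky)<\kappa$, then there is $z\in W^u_\eps(y)$, with $f^kz\in W^u_\eps(f^ky)$, such that neither $C^+_\delta$ nor $C^-_\delta$ contains both $z$ and $f^kz$.
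\end{lema}

\begin{proof}
Decrease $\eps$ so that (F3) applies, and take $z$ and $p$ from Lemma \ref{return}. Then $W^u(z)$ and $W^u(f^kz)$ lie in $\Lambda$, and $p\ne f^kp$. If the center arc goes from $p$ to $f^kp$, then (F3) gives $z\notin C^+_\delta$ and $f^kz\notin C^-_\delta$. If it goes the other way, the roles of $z$ and $f^kz$ are exchanged.
\end{proof}

Call $q\in\Lambda$ \emph{generic} if $\omega(q)=\Lambda$ and every center arc with an endpoint in $W^s(q)$ is essential.

\begin{lema}\label{generic}
Generic points are dense in $\Lambda$.
\end{lema}

\begin{proof}
Any nonempty relatively open subset of $\Lambda$ contains a recurrent point. By Lemma \ref{notboth} it cannot be contained in $C^+_\delta$ or in $C^-_\delta$. So these sets are nowhere dense in $\Lambda$. Hence a residual set of points $q$ satisfy $\omega(q)=\Lambda$ and lie outside the invariant set $\bigcup_m(C^+_{1/m}\cup C^-_{1/m})$.

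Let $q$ be such a point and let $\gamma$ have an endpoint in $W^s(q)$. For large $n$, a short subarc of $f^n\gamma$ has an $s$-slide with endpoint $f^nq$. That slide is essential, and therefore so is $\gamma$.
\end{proof}

\begin{lema}\label{nocontraction}
If $\gamma$ is essential, then $\inf_{n\ge0}|f^n\gamma|>0$.
\end{lema}

\begin{proof}
Otherwise a sequence of forward iterates of $\gamma$ converges to a point $p$, and $p\in\Lambda$ because $\gamma$ meets $W^s(\Lambda)$. Then $p\lto\gamma$ for the map $f^{-1}$. By Lemma \ref{formal}(b) for $f^{-1}$ and the minimality of $\Lambda$, the same relation holds for every point of $\Lambda$. Choose $z\in\Lambda\cap W^s(\gamma^\circ)$. The set $T(z)$ defined with $f^{-1}$ contains $\gamma^\circ$ and is $s$-saturated, so it contains $z$. This contradicts Lemma \ref{closing}.
\end{proof}

Call a center arc $\gamma$ a \emph{gap} if $p\lto\gamma$ for some $p\in\Lambda$. Subarcs, iterates, $u$-slides and nondegenerate limits of gaps are gaps. The next lemma is the main step.

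\begin{lema}\label{inessential}
No gap is essential.
\end{lema}

\begin{proof}
Suppose that $p\in\Lambda$ and that $T(p)$ meets $W^s(\Lambda)$. The open set $W^s(T(p))$ meets $\Lambda$, so it contains a generic point $q$. Thus there are an arc $\gamma$ with $p\lto\gamma$ and a point $w\in\gamma^\circ\cap W^s(q)$.

The point $w$ divides $\gamma$ into two essential arcs. By Lemma \ref{nocontraction}, all their forward iterates have length at least some $\eta>0$. Choose $n_j\to+\infty$ with $f^{n_j}q\to p$, so that also $f^{n_j}w\to p$. The subarcs of $f^{n_j}\gamma$ of length $2\eta$ centered at $f^{n_j}w$ accumulate on an arc $\gamma'$ centered at $p$. By Lemma \ref{formal}(a), $p\lto\gamma'$. This contradicts Lemma \ref{closing}.
\end{proof}

\begin{lema}\label{shrink}
For $y\in\Lambda$ and $\delta>0$, only finitely many of the points $f^ny$, $n\ge0$, are endpoints of gaps of length $\delta$. In particular, $|f^n\gamma|\to0$ for every gap $\gamma$ with an endpoint in $\Lambda$.
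\end{lema}

\begin{proof}
We may assume $\delta\le\delta_0$. Suppose that infinitely many of these points are, say, initial points of such gaps. Among them there are two, $y'$ and $f^ky'$, that are arbitrarily close with $k$ arbitrarily large. Apply Lemma \ref{notboth} to them, with $\delta/2$ in place of $\delta$ and with $\eps=\delta$. By (F1), the two gaps have $u$-slides of length at least $\delta/2$ starting at $z$ and at $f^kz$. These slides are gaps, hence inessential. So both points lie in $C^+_{\delta/2}$, a contradiction.
\end{proof}

\begin{lema}\label{good}
For each $y\in\Lambda$ there is a center arc $c:[-1,1]\to M$ with $c(0)=y$ such that every subarc of $c$ whose interior misses $\Lambda$ is a gap.
\end{lema}

\begin{proof}
It suffices to construct $c$ on $[0,1]$, the other half being symmetric. Fix $m\ge1$. We first claim that every $y\in\Lambda$ is the initial point of one of the following: a gap of length $1$, a gap ending in $\Lambda$, or an arc of length less than $1/m$ ending in $\Lambda$.

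Let $q$ be generic and let $\alpha:[0,\infty)\to M$ be an integral curve of $e^c$ starting at $q$. There are $t_i\downarrow0$ with $\alpha(t_i)\in W^s(\Lambda)$. Choose $n_j\to+\infty$ with $f^{n_j}q\to y$. Passing to a subsequence, the curves $f^{n_j}\alpha$, parametrized by length, converge locally uniformly to an integral curve $\beta$ starting at $y$. We may also assume that, for each $i$,
$$|f^{n_j}\alpha[0,t_i]|\longrightarrow s_i\in(0,\infty].$$
Here $s_i>0$ by Lemma \ref{nocontraction}. If $s_i<\infty$, then $\beta(s_i)\in\Lambda$.

Let $s$ be the limit of the nonincreasing sequence $s_i$. If $s=0$, take $\beta[0,s_i]$ with $i$ large. If $s>0$, fix $0<s'<s$. The initial piece of $\alpha$ whose image under $f^{n_j}$ has length $s'$ shrinks to $q$ as $j\to\infty$. So $q\lto\beta[0,s']$, and by closedness $\beta[0,\min(s,1)]$ is a gap. If $s<1$, it ends at $\lim\beta(s_i)\in\Lambda$. The claim follows.

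Call an arc \emph{$m$-good} if each of its subarcs of length greater than $1/m$ whose interior misses $\Lambda$ is a gap. The arcs in the claim are $m$-good, and so are concatenations of $m$-good arcs at points of $\Lambda$. Limits of $m$-good arcs are $m$-good, since $\Lambda$ is closed and limits of gaps are gaps.

Among the $m$-good arcs of length at most $1$ that start at $y$ and end in $\Lambda$, the constant one included, take a longest one. If its length is less than $1$, append the arc given by the claim. By maximality the result has length at least $1$. So for each $m$ an $m$-good arc of length $1$ starts at $y$. Any limit of these arcs as $m\to\infty$ has the required property.
\end{proof}

\begin{prop}\label{basin}
The set $B(\Lambda)=\{x:\omega(x)\subset\Lambda\}$ is open and is the basin of an attractor.
\end{prop}

\begin{proof}
Let $y\in\Lambda$ and take $c$ as in Lemma \ref{good}. Let $|t|<\delta_0$ and $w\in W^u_{\delta_0}(c(t))$. If $c(t)\in\Lambda$, then $w\in\Lambda$. Otherwise $c(t)$ is joined to $\Lambda$ by a subarc of $c$ that is a gap of length at most $\delta_0$. A $u$-slide of this gap joins $w$ to $\Lambda$, so $w\in B(\Lambda)$ by Lemma \ref{shrink}. Since $B(\Lambda)$ is $s$-saturated, (F2) shows that it is a neighborhood of $y$. It follows that $B(\Lambda)$ is open.

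Take a compact neighborhood $N\subset B(\Lambda)$ of $\Lambda$. By compactness, the points of any compact subset of $B(\Lambda)$ enter the interior of $N$ in bounded positive time. Therefore $Y=\bigcup_{n\ge0}f^n(N)$ is a finite union of iterates of $N$. It is a compact, forward invariant subset of $B(\Lambda)$. If $N'\subset B(\Lambda)$ is a compact neighborhood of $Y$, then $f^n(N')\subset Y\subset\operatorname{int}N'$ for all large $n$. So $\bigcap_{n\ge0}f^n(Y)$ is an attractor with basin $B(\Lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $O^+$ be the union of the sets $B(\Lambda)$ over all $u$-minimal sets $\Lambda$. It is open and invariant, and it is dense by \eqref{acc}. Define $O^-$ in the same way for $f^{-1}$.

Suppose that center arcs branch at $x\in O^+\cap O^-$. After reversing $e^c$ or replacing $f$ by $f^{-1}$ if necessary, the conclusion of Lemma \ref{growth} holds for an arc $\alpha$ starting at $x$. Let $\Lambda$ be such that $x\in B(\Lambda)$, and let $y=\lim f^{n_j}x$ be any point of $\omega(x)$.

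The initial piece of $\alpha$ whose image under $f^{n_j}$ has length $\delta_1/2$ shrinks to $x$. Hence $x\lto\gamma$ for an arc $\gamma$ of length $\delta_1/2$ starting at $y$. By Lemma \ref{formal}(b), also $y\lto\gamma$. As $y\in\Lambda$, the arc $\gamma$ is a gap. So every point of the invariant set $\omega(x)\subset\Lambda$ is the initial point of a gap of length $\delta_1/2$. This contradicts Lemma \ref{shrink}. Thus $E^c$ is uniquely integrable on $O^+\cap O^-$.

If $f$ is chain recurrent, every attractor equals its basin. Then each $B(\Lambda)$ is open and closed, hence a union of components of $M$. Since $O^+$ is dense, $O^+=M$. Likewise $O^-=M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{neutral}]
As $\Omega(f)=M$, recurrent points are dense. Those in $B(\Lambda)$ belong to $\Lambda$, so $B(\Lambda)=\Lambda$. Hence the $u$-minimal sets are open and closed, and they cover $M$. Each contains a dense orbit and projects onto the original connected manifold. This gives transitivity.

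Suppose that there are center arcs $\gamma_j$ and $n_j\ge0$ with $|\gamma_j|\to0$ and $|f^{n_j}\gamma_j|\ge\eps$. Then $n_j\to+\infty$. Passing to subarcs and a subsequence, we obtain $p\lto\gamma$ for some $p$ and $\gamma$. The $u$-minimal set containing $p$ is open, closed and invariant, so it contains $\gamma$. Then $\gamma$ is an essential gap, contrary to Lemma \ref{inessential}. For backward iterates, apply the same argument to $f^{-1}$.
\end{proof}

\section{Existence of non-integrable examples}

This section proves Theorem \ref{example}. We check partial hyperbolicity with the following standard criterion (compare \cite{BPP}).

\begin{lema}\label{glue}
Let $(X_+,X_-)$ be an attractor--repeller pair of a compact invariant set $X$. Suppose that $X_+$ and $X_-$ have dominated splittings $E\oplus F$ with the same dimensions. For $z\in X\setminus X_-$, let $E(z)$ be the unique subspace whose forward iterates accumulate on $E|_{X_+}$. For $z\in X\setminus X_+$, let $F(z)$ be the unique subspace whose backward iterates accumulate on $F|_{X_-}$. If $E(z)\cap F(z)=0$ for all $z\in X\setminus(X_+\cup X_-)$, then $E\oplus F$ is a dominated splitting over $X$.
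\end{lema}

\begin{proof}
Cone fields near $X_+$ show that $E$ is well defined and continuous on $X\setminus X_-$. They also show that the forward iterates of a compact family of subspaces complementary to $E$ approach $F|_{X_+}$ uniformly. Apply this to $F$ over a compact subset of $X\setminus(X_+\cup X_-)$ that meets every orbit of that set. It follows that $F$ is continuous at $X_+$. Likewise $E$ is continuous at $X_-$. The splitting is thus continuous, invariant, and dominated near $X_+\cup X_-$. Every orbit spends a bounded time away from this set, so the splitting is dominated.
\end{proof}

We first define the central part of the example. Let $A$ be a linear Anosov automorphism of $\T^d$, with an adapted flat metric, whose stable and unstable spaces $E^s_A$, $E^u_A$ have dimensions $d_s-1$ and $d_u-1$. Let $K_0\subset\T^d$ be a nonempty compact invariant set without periodic points, for instance a Sturmian subset of a horseshoe.

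Let $g_t$ be the flow of $v(y)=\sin2\pi y$ on $\R/\mathbb Z$. Fix a small $r>0$ such that $g_{-1}'<1<g_1'$ on $[-r,r]$. Choose smooth functions $\rho:\T^2\times\T^d\to[0,1]$ and $\chi:\R\to[0,1]$ such that
\begin{itemize}
\item $\rho=1$ exactly on $[-r,r]^2\times K_0$;
\item $\chi=1$ exactly at $0$, $\chi$ is supported in $(-3,3)$, and $|\chi'|\le1/2$.
\end{itemize}
Define a diffeomorphism of $\T^2\times\R\times\T^d$ by
$$f(x,y,\theta,w)=(g_{-1}x,\ g_1y,\ \theta+\tau,\ Aw),\qquad \tau=1-\chi(\theta)\rho(x,y,w).$$

The coordinate $\theta$ is nondecreasing along orbits, with steps at most $1$. The maximal invariant subset of $Z=\{\tau=0\}$ is $K=\{(0,0,0)\}\times K_0$. Hence every forward or backward half-orbit either converges to $K$ or has $|\theta|\to\infty$. An orbit that converges to $K$ in both directions lies in $K$. In particular $f$ has no periodic points.

Put $V^s=\R\partial_x\oplus E^s_A$ and $V^u=\R\partial_y\oplus E^u_A$. The bundles $V^{cs}=V^s\oplus\R\partial_\theta$ and $V^{cu}=V^u\oplus\R\partial_\theta$ are invariant. On $Z$ we have $d\tau=0$. So at points of $Z$ the derivative preserves $V^s\oplus\R\partial_\theta\oplus V^u$, contracts $V^s$, fixes $\partial_\theta$ and expands $V^u$. Write tangent vectors as $\xi^s+\xi^\theta+\xi^u$, and consider the cones
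$$\mathcal C_a=\{|\xi^s|+|\xi^\theta|\le a|\xi^u|\}.$$

\begin{lema}\label{cones}
There is $a_0$ such that $Df^n(\mathcal C_1)\subset\mathcal C_{a_0}$ along every forward orbit segment contained in $\{|\theta|\le4\}$. The same holds for $f^{-1}$, with $s$ and $u$ exchanged.
\end{lema}

\begin{proof}
On a neighborhood of $Z$ we have $Df(\mathcal C_a)\subset\mathcal C_a$ for all $a\ge1$. On the rest of $\{|\theta|\le4\}$ there are constants $b\ge1$ and $c>0$ such that $\tau\ge c$ and $Df(\mathcal C_a)\subset\mathcal C_{ba}$ for all $a\ge1$. An orbit visits the latter region at most $8/c+1$ times. The proof for $f^{-1}$ is the same.
\end{proof}

We now close up the two ends. By \cite[Theorem 1.10]{BBY}, every Morse--Smale foliation of the torus is, up to homeomorphism, the entrance foliation of an attracting hyperbolic plug. We apply this to the suspension of a circle map with four fixed points, alternately attracting and repelling.

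We obtain a compact $3$-manifold $U$ with torus boundary, and a nonsingular flow $\varphi_t$ entering $U$ transversally. Its maximal invariant set $\Lambda_+$ is hyperbolic, with one-dimensional strong bundles. Its weak stable foliation cuts $\partial U$ in a foliation $\mathcal F$ homeomorphic to the given suspension. By structural stability we may take the flow to be $C^\infty$. Then $\mathcal F$ is $C^1$ (see \cite[Section 2]{BBY}).

\begin{lema}\label{end}
For each $\eta>0$ there are $T>0$ and a smooth identification of $U\setminus\Lambda_+$ with $\T^2\times[3,\infty)$ such that:
\begin{itemize}
\item[(a)] $\varphi_T$ has no periodic points, and $\varphi_T(x,y,\theta)=(g_{-1}x,g_1y,\theta+1)$;
\item[(b)] on $\{3\le\theta\le4\}$, the strong stable line and the weak stable plane of the flow are $\eta$-close to $\R\partial_x$ and $\R\partial_x\oplus\R\partial_\theta$, respectively;
\item[(c)] there are two disjoint $C^1$ curves $J_i=\{(0,y_i(\theta),\theta):3\le\theta\le4\}$, $i=1,2$, each contained in a weak stable leaf, with $|y_i|\le r$ and $y_i(4)=g_1(y_i(3))$.
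\end{itemize}
\end{lema}

\begin{proof}
Fix an integer $m\ge1$ and $\eps>0$. We first find smooth coordinates $(X,Y)\in\T^2$ on $\partial U$ in which $\mathcal F$ is spanned by $\partial_X+h\,\partial_Y$, where
\begin{equation}\label{slope}
|m\,h(X,Y)+v(Y)|<\eps,
\end{equation}
and in which $\mathcal F$ has two closed leaves $Y=\psi_i(X)$ with $|\psi_i|<\eps$.

The foliation $\mathcal F$ is the suspension of a $C^1$ circle diffeomorphism $H$ with four alternating fixed points. Collapse an arc between the two attracting points to $0$. This gives a monotone map $k$ with $kH=H_0k$, where $H_0=g_{-1/m}$. Approximate $k$ uniformly by a diffeomorphism $k_1$. Then $H_1=k_1Hk_1^{-1}$ is uniformly close to $H_0$ and has three fixed points close to $0$.

Let $\zeta:[0,1]\to[0,1]$ be smooth, equal to $0$ near $0$ and to $1$ near $1$. The curves
$$X\longmapsto\Bigl(X,\ g_{-X/m}\bigl((1-\zeta(X))Y+\zeta(X)H_0^{-1}H_1(Y)\bigr)\Bigr),\qquad 0\le X\le1,$$
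define a $C^1$ foliation of $\T^2$ with return map $H_1$. If $k_1$ is close enough to $k$, it satisfies \eqref{slope} and has the required closed leaves. It is $C^1$ diffeomorphic to $\mathcal F$, since the return maps are $C^1$ conjugate. A smooth diffeomorphism sufficiently $C^1$-close to this one gives the coordinates.

Give the point $\varphi_{T(\Theta-3)}(X,Y)$ the coordinates $(X,Y,\Theta)$. Then $\varphi_T$ is the translation $\Theta\mapsto\Theta+1$. The weak stable plane is spanned by $\partial_X+h\partial_Y$ and $\partial_\Theta$. The strong stable line is spanned by $\partial_X+h\partial_Y+T^{-1}\ell\,\partial_\Theta$, where the continuous function $\ell(X,Y)$ does not depend on $T$. Define $(x,y,\theta)$ by
$$X=g_{-\theta}x+m\theta,\qquad Y=g_{-\theta}y,\qquad\Theta=\theta .$$
Since $m$ is an integer, the formula in (a) holds.

For (b), use the coordinates $(x',Y,\theta)$ with $x'=g_{-\theta}x$. Their relation to $(x,y,\theta)$ does not depend on $m$, $\eps$ or $T$. In them,
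$$\R\partial_x=\R\partial_{x'},\qquad \R\partial_x\oplus\R\partial_\theta\ \text{ becomes }\ \operatorname{span}\bigl(\partial_{x'},\ \partial_\theta-v(Y)\partial_Y\bigr).$$
Also $\partial_X=\partial_{x'}$ and $\partial_\Theta=\partial_\theta-m\partial_{x'}$. So the weak stable plane and the strong stable line are
$$\operatorname{span}\bigl(\partial_{x'}+h\partial_Y,\ \partial_\theta+mh\,\partial_Y\bigr),\qquad
\R\Bigl(\bigl(1-\tfrac{m\ell}{T}\bigr)\partial_{x'}+h\partial_Y+\tfrac{\ell}{T}\partial_\theta\Bigr).$$
By \eqref{slope}, (b) holds if we choose $m$ large, then $\eps$ small, then $T$ large. We also choose $T$ not to be a rational multiple of any of the countably many periods of the flow. This completes (a).

Finally, for small $\eps$, the functions $y_i(\theta)=g_\theta(\psi_i(m\theta))$ satisfy (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
Attach a copy of $U$ to $\T^2\times\R$ along $\{\theta\ge3\}$ using Lemma \ref{end}. The involution $(x,y,\theta)\mapsto(y,x,-\theta)$ conjugates the map in Lemma \ref{end}(a) to its inverse. Use it to attach a second copy of $U$, with the reversed flow and repeller $\Lambda_-$, along $\{\theta\le-3\}$.

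We get a closed $3$-manifold $N$. The map $f$ extends to a smooth diffeomorphism of $M=N\times\T^d$, which near $P_\pm=\Lambda_\pm\times\T^d$ is the product of a time-$T$ map and $A$. It has no periodic points. Its limit set lies in $P_-\cup K\cup P_+$, and each of these three sets is partially hyperbolic with dimensions $(d_s,1,d_u)$. Every other orbit goes from $P_-$ to $K$, from $K$ to $P_+$, or from $P_-$ to $P_+$.

\emph{Partial hyperbolicity.} Consider the splitting $E\oplus F=E^{cs}\oplus E^u$ on the three sets. Along each remaining orbit, define $E$ from its future and $F$ from its past, as in Lemma \ref{glue}. We claim that $E\cap F=0$ if $\eta$ is small.

If the orbit comes from $P_-$, then $F\subset\mathcal C_1$ when it crosses $\{-4\le\theta\le-3\}$, by Lemma \ref{end}(b). If it comes from $K$, then $F\subset\mathcal C_1$ in the distant past. In both cases Lemma \ref{cones} gives $F\subset\mathcal C_{a_0}$ while $|\theta|\le4$.

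If the orbit goes to $K$, then $E=V^{cs}$. If it goes to $P_+$, then $E$ is $\eta$-close to $V^{cs}$ when the orbit crosses $\{3\le\theta\le4\}$. Since $a_0$ does not depend on $\eta$, in both cases $E$ meets $\mathcal C_{a_0}$ trivially for small $\eta$. This proves the claim.

Let $R$ be the complement of the basin of $P_+$. Apply Lemma \ref{glue} first to $R$ with the pair $(K,P_-)$, and then to $M$ with the pair $(P_+,R)$. We get a dominated splitting $E^{cs}\oplus E^u$ over $M$. The same argument for $f^{-1}$ gives a dominated splitting $E^s\oplus E^{cu}$.

Dominated splittings are nested \cite[Appendix B]{BDV}, so $TM=E^s\oplus E^c\oplus E^u$ with $E^c=E^{cs}\cap E^{cu}$. The bundles $E^s$ and $E^u$ are uniformly contracted and expanded, because they are so on a compact set containing the limit set. An adapted metric exists by \cite{G}. Thus $f\in\PH^\infty_1(M)$.

\emph{Non-integrability.} On the set $Q=\{x=0,\ |y|\le r,\ 0<\theta\le4,\ w\in K_0\}$ we have
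$$f^{-1}(0,y,\theta,w)=(0,\ g_{-1}y,\ G^{-1}\theta,\ A^{-1}w),\qquad G(\theta)=\theta+1-\chi(\theta).$$
So $Q$ is backward invariant and its backward orbits converge to $K$. Therefore $E^{cu}=V^{cu}$ on $Q$.

Fix $w\in K_0$. For $i=1,2$ put
$$\Gamma_i=\bigcup_{n\ge0}f^{-n}\bigl(J_i\times\{A^nw\}\bigr).$$
By Lemma \ref{end}(c), $\Gamma_1$ and $\Gamma_2$ are disjoint graphs over $\theta\in(0,4]$ in the surface $\{x=0\}\times\{w\}$. They are tangent to $E^{cs}$ because the $J_i$ are, and they are tangent to $V^{cu}=E^{cu}$. So they are center curves, and both converge to the point $q=(0,0,0,w)$ as $\theta\to0$.

Suppose that there is a foliation tangent to $E^{cs}$ or to $E^c$. We claim that each $\Gamma_i$ lies in one leaf. For $E^{cs}$, the curves lie in the basin of $P_+$. There $E^{cs}$ is uniquely integrable, being an iterate of the sum of $E^s_A$ and the weak stable bundle of the flow. For $E^c$, note that a sufficiently short subarc of $\Gamma_i$ stays short under forward iteration, since $D\varphi_t$ is bounded on the weak stable bundle for $t\ge0$. It also shrinks under backward iteration. By Lemma \ref{growth}, no center arc branches from $\Gamma_i$. The claim follows.

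In a foliation box around $q$, the end of each $\Gamma_i$ lies in a single plaque, which must be the plaque of $q$. This plaque is a $C^1$ disc whose tangent space at $q$ is contained in $V^{cs}$. Near $q$ it therefore meets each line parallel to $\partial_y$ at most once. But for every small $\theta>0$, the curves $\Gamma_1$ and $\Gamma_2$ contain two distinct points that differ only in the coordinate $y$. This contradiction completes the proof.
\end{proof}

\begin{thebibliography}{BGHP}

\bibitem[BBY]{BBY} F. B\'eguin, C. Bonatti, B. Yu, \emph{Building Anosov flows on 3-manifolds}, Geom. Topol. 21 (2017); arXiv:1408.3951.

\bibitem[BDV]{BDV} C. Bonatti, L. D\'\i az, M. Viana, \emph{Dynamics beyond uniform hyperbolicity}, Springer, 2005.

\bibitem[BGHP]{BGHP} C. Bonatti, A. Gogolev, A. Hammerlindl, R. Potrie, \emph{Anomalous partially hyperbolic diffeomorphisms III: abundance and incoherence}, arXiv:1706.04962.

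\bibitem[BPP]{BPP} C. Bonatti, K. Parwani, R. Potrie, \emph{Anomalous partially hyperbolic diffeomorphisms I: dynamically coherent examples}, arXiv:1411.1221.

\bibitem[BZ]{BZ} C. Bonatti, J. Zhang, \emph{Transitive partially hyperbolic diffeomorphisms with one-dimensional neutral center}, arXiv:1904.05295.

\bibitem[BBI]{BBI} M. Brin, D. Burago, S. Ivanov, \emph{On partially hyperbolic diffeomorphisms of 3-manifolds with commutative fundamental group}, in Modern dynamical systems and applications, Cambridge Univ. Press, 2004.

\bibitem[BW]{BW} K. Burns, A. Wilkinson, \emph{Dynamical coherence and center bunching}, Discrete Contin. Dyn. Syst. 22 (2008).

\bibitem[CPS]{CPS} S. Crovisier, R. Potrie, M. Sambarino, \emph{Finiteness of partially hyperbolic attractors with one-dimensional center}, Ann. Sci. \'Ec. Norm. Sup\'er. 53 (2020).

\bibitem[FU]{FU} Z. Feng, R. Ures, \emph{Accessibility and central integrability in the absence of periodic points}, arXiv:2511.00853.

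\bibitem[GS]{GS} S. Gan, Y. Shi, \emph{$C^r$-closing lemma for partially hyperbolic diffeomorphisms with 1D-center bundle}, arXiv:2004.06855.

\bibitem[G]{G} N. Gourmelon, \emph{Adapted metrics for dominated splittings}, Ergodic Theory Dynam. Systems 27 (2007).

\bibitem[HHU1]{HHU1} F. Rodriguez Hertz, M. Rodriguez Hertz, R. Ures, \emph{Some results on the integrability of the center bundle for partially hyperbolic diffeomorphisms}, arXiv:math/0609365.

\bibitem[HHU2]{HHU2} F. Rodriguez Hertz, M. Rodriguez Hertz, R. Ures, \emph{A non-dynamically coherent example on $\T^3$}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 33 (2016), 1023--1032.

\end{thebibliography}

\end{document}
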